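\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TN}{\mathrm{TN}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\PEPS}{\mathrm{PEPS}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}[1]{[\,\mathrm{rank}\le #1\,]}

\title{Equations of Tensor Network Varieties with Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

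\begin{abstract}
We prove that tensor network varieties with cycles need equations whose degree is exponential in the number of sites, even when all bond and physical dimensions are fixed. This holds for projected entangled pair states on the square grid in every nontrivial format, and for tensor rings of bond dimension at least $41$, where we give a matching upper bound. We deduce that the tensor network ideals of a class of graphs of bounded valence are generated in bounded degree exactly when the cycles of these graphs have bounded length.
\end{abstract}

\section{Introduction}

A tensor network builds a tensor of high order by contracting small tensors along the edges of a graph. A path gives tensor trains. A cycle gives tensor rings, which are the matrix product states with periodic boundary conditions \cite{PVWC07}. A grid gives projected entangled pair states (PEPS), the standard ansatz for two-dimensional quantum systems \cite{VC04}. In each case the closure of the set of tensors so obtained is an algebraic variety \cite{LQY12,BDG23}. Its equations certify that a tensor cannot be approximated with the given bond dimensions. In applications the bond dimensions are moderate and the number of sites is large.

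For trees the equations are completely known. Ho\c{s}ten, Chakrabarty Paul, Schmidt and Skurt \cite{HPSS26}, building on Draisma and Kuttler \cite{DK09}, showed that minors of flattenings generate the prime ideal. With bond dimension $r$, degree $r+1$ therefore suffices for every tree. Much less is known once there is a cycle. Bernardi and Gesmundo \cite{BG26} found complete set-theoretic equations for certain small formats on the triangle. Equations for the translation invariant subvarieties of tensor rings are studied in \cite{CM14,NV18,CMS23}. A basic question is the following: \emph{for fixed bond dimension, can a tensor network variety with cycles be defined in a degree that does not depend on the number of sites?}

There are reasons to expect this. The tensor ring variety of bond dimension $r$ is contained in the tensor train variety of bond dimension $r^2$, and it contains the variety of tensors of border rank at most $r$. Both of these are defined in bounded degree, the second by a theorem of Draisma and Kuttler \cite{DK14}. We show that the degree for rings nevertheless grows exponentially.

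For an affine cone $X$, let $\delta(X)$ be the least $D$ such that $X$ is the common zero set of polynomials of degree at most $D$. Every generating set of the ideal of $X$ contains a polynomial of degree at least $\delta(X)$. We write $\TR_{N,r,d}$ for the tensor ring variety with $N$ sites, bond dimension $r$ and physical dimension $d$.

\begin{theorem}\label{thm:ring}
For fixed $r\ge 41$ and $d\ge2$ we have
\[
\delta(\TR_{N,r,d})=2^{\Theta(N)}.
\]
Moreover, there is a constant $\eta=\eta(r)>0$ such that, for all $k\ge1$ and $N\ge 4r(k+2)$, some tensor $\psi$ has the following properties.
\begin{enumerate}
\item Its entries lie in $\{0,1,-1\}$, and $O_r(k)$ of them are nonzero.
\item Every polynomial of degree less than $4^k$ that vanishes on $\TR_{N,r,d}$ vanishes at $\psi$.
\item Every tensor in $\TR_{N,r,d}$ differs from $\psi$ by at least $\eta$ in some entry.
\end{enumerate}
\end{theorem}

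In two dimensions no threshold on the bond dimension is needed. Let $\PEPS_{L,r,d}$ be the variety of the $L\times L$ grid, with open or periodic boundary conditions.

\begin{theorem}\label{thm:peps}
For all $r\ge2$ and $d\ge2$ there are $c,C>0$ such that, for all large $L$,
\[
2^{cL^2}\;\le\;\delta(\PEPS_{L,r,d})\;\le\;2^{CL^2\log L}.
\]
\end{theorem}

We are not aware of an earlier result showing that either degree is unbounded for fixed $r$. Our third theorem says that long cycles are the only obstruction. It determines how far the uniform degree bound of \cite{HPSS26} extends. As in that paper, the bond dimension may vary from edge to edge.

\begin{theorem}\label{thm:dichotomy}
For a class $\mathcal G$ of connected graphs of bounded valence, the following are equivalent.
\begin{enumerate}
\item The cycles of the graphs in $\mathcal G$ have bounded length.
\item For every $r$ there is a $D$ such that the prime ideal of every tensor network variety on a graph in $\mathcal G$, with bond dimensions at most $r$ and arbitrary physical dimensions, is generated in degree at most $D$.
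\item For every $r$, the invariant $\delta$ is bounded on these varieties.
\end{enumerate}
\end{theorem}

The metric part of Theorem \ref{thm:ring} has a consequence in quantum information. Extending work of Soleimanifar and Wright \cite{SW22}, Lovitz and Lowe \cite{LL24} showed that $O(Nr^2/\varepsilon^2)$ copies of a state suffice to test, with one-sided error, whether it is a tree tensor network state or is $\varepsilon$-far from all such states. They asked about the copy complexity for graphs with cycles, such as rings, where they suggested a lower bound linear in the number of edges. It turns out that no bound polynomial in $N$ and $1/\varepsilon$ is possible.

\begin{corollary}\label{cor:test}
Fix $r\ge41$ and $d\ge2$. Testing periodic matrix product states of bond dimension $r$ on $N$ sites with one-sided error, at trace distance $\varepsilon$, requires $2^{\Omega(\min\{N,\,\varepsilon^{-2}\})}$ copies.
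\end{corollary}

The lower bound for rings is proved in two steps. First we write down a line of tensors $\psi_t$ such that $\psi_t$ is a tensor ring whenever $t^{4^k}=1$. The cores of the ring store the powers $t,t^2,t^4,\dots$, but these powers do not appear in the tensor. Repeated squaring is a classical source of lower bounds in elimination theory; see the examples in \cite{Kol88}. The point here is to perform it with constant bond dimension and to hide the intermediate results. Then we show that $\psi_0$ is not in the variety. This is the harder step, because limits of tensor rings need not be tensor rings \cite{LQY12}, and the cores of an approximating sequence may diverge.

Section \ref{sec:TN} collects definitions and elementary operations. The line $\psi_t$ is constructed in Section \ref{sec:line}. Theorem \ref{thm:ring} and Corollary \ref{cor:test} are proved in Section \ref{sec:ring}. In Section \ref{sec:peps} we exhibit ring varieties as linear sections of PEPS varieties, which gives Theorem \ref{thm:peps}. Section \ref{sec:short} contains the proof of Theorem \ref{thm:dichotomy}.

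\section{Tensor network varieties}\label{sec:TN}

\begin{definition}
Let $G$ be a finite simple graph, with a \emph{bond dimension} $r_e\ge1$ for each edge and a \emph{physical dimension} $d_v\ge1$ for each vertex. The \emph{tensor network variety} $\TN_{G,\mathbf r,\mathbf d}\subseteq\bigotimes_v\CC^{d_v}$ is the closure of the set of tensors
\begin{equation}\label{eq:param}
\psi_{(j_v)}=\sum_{(a_e)}\ \prod_v A^v_{j_v,\,(a_e)_{e\ni v}},
\end{equation}
where $a_e$ takes $r_e$ values and the \emph{cores} $A^v$ are arbitrary complex tensors.
\end{definition}

This is an irreducible affine cone, and the Zariski and Euclidean closures agree. The following facts are immediate.
\begin{enumerate}
\item[(F1)] Linear maps applied to the individual physical spaces send a tensor network variety into the one with the same graph and bond dimensions.
\item[(F2)] Partition the vertices into parts, and regard each part as one vertex. Then $\TN_{G,\mathbf r,\mathbf d}$ is contained in the variety of the quotient graph, in which the bond dimension between two parts is the product of the $r_e$ over the edges joining them.
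\item[(F3)] If $\iota$ is a linear map, then $\delta(\iota^{-1}(X))\le\delta(X)$.
\end{enumerate}
The next lemma lets us pass to an induced subgraph when the edges leaving it are used to full capacity.

\begin{lemma}\label{lem:cut}
Let $S$ be a set of vertices and let $n$ be the product of the $r_e$ over the edges leaving $S$. Suppose that $\chi\in\TN_{G,\mathbf r,\mathbf d}$ and that the flattening of $\chi$ between $S$ and its complement has rank $n$. Then the image of this flattening in $\bigotimes_{v\in S}\CC^{d_v}$ contains a nonzero point of the tensor network variety of the induced subgraph $G[S]$.
\end{lemma}
\begin{proof}
Write $\chi=\lim\chi_\nu$ with $\chi_\nu$ of the form \eqref{eq:param}. The image of the flattening of $\chi_\nu$ lies in the span of $n$ tensors, obtained by contracting the cores in $S$ with fixed indices on the edges leaving $S$. For large $\nu$ the image has dimension $n$. Hence these tensors form a basis of it, and the images converge in the Grassmannian to the image for $\chi$. Each basis tensor lies in the variety of $G[S]$. Normalize one of them and take a convergent subsequence.
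\end{proof}

\subsection{Tensor ring varieties}\label{sec:programs}

We attach one variable to each site and identify $(\CC^2)^{\otimes N}$ with the space of multilinear polynomials in these variables. Then $\TR_{N,r,2}$ is the closure of the set of polynomials
\[
\tr\prod_{i=1}^N(A_i+z_iA_i'),\qquad A_i,A_i'\in\Mat_{r\times r}.
\]
For $d>2$ we regard $\CC^2$ as a coordinate subspace of $\CC^d$. Rectangular matrices with at most $r$ rows and columns are allowed, since they can be padded with zeros.

We describe such products as weighted automata, as is common for matrix product states \cite{CB08}. Matrices act on row vectors. Each bond space is a direct sum of named subspaces, called \emph{registers}. A register is created at one site and discarded at a later site. The matrix $A_i$ is the identity on the registers present on both sides of site $i$, and is zero otherwise. The matrix $A_i'$ is called the \emph{move} of the site. We list its nonzero part only. An arrow between two registers of the same dimension denotes the identity map.

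\begin{example}
Take four sites and one-dimensional registers. A register $C'$ is present before the first site, and a register $C$ after the last. Let the moves be $C'\to K_1$, $C'\to K_2$, $K_1\to C$, $K_2\to C$. Each register is created when first needed and discarded after its last use. The product is
\[
\begin{pmatrix}1&z_1\end{pmatrix}
\begin{pmatrix}0&z_2\\1&0\end{pmatrix}
\begin{pmatrix}z_3&0\\0&1\end{pmatrix}
\begin{pmatrix}1\\z_4\end{pmatrix}=z_1z_3+z_2z_4 .
\]
\end{example}

\section{A line that contains many tensor rings}\label{sec:line}

In this section and the next, $r\ge41$ and $k\ge1$. We put
\begin{equation}\label{eq:m}
q=r-2,\qquad m=\lfloor (r-8)/3\rfloor,\qquad\text{so that}\qquad 3m+8\le r<4m .
\end{equation}
We write $|w|$ for the largest absolute value of a coordinate of a vector $w$.

\subsection{A chain of bilinear equations}

Consider a sequence of $2k$ unknown vectors in $\CC^3$,
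\[
v^1,\ u^1,\ v^2,\ u^2,\ \dots,\ v^k,\ u^k,
\]
with coordinates indexed by $0,1,2$. A \emph{link} is a pair $(w,w')$ of consecutive terms. Each link carries its own copy of the three bilinear forms
\[
w_0w_0',\qquad w_0w_1'-w_2w_0',\qquad w_0w_2'-w_2w_1' .
\]
We call $w_0w_0'$ the \emph{normalizer} of the link. The first link also carries the six forms
\[
(w_1-tw_0)w_i',\qquad (w_2-tw_1)w_i'\qquad(i=0,1,2),
\]
which depend on a parameter $t\in\CC$. The last link also carries the form $w_0(w_2'-w_0')$. All forms other than the normalizers are called \emph{constraints}.

Every link joins some $u^j$ to some $v^l$ with $l\in\{j,j+1\}$. We denote its set of forms by $\mathcal B_{jl}$, and from now on we write each of them as $B(u^j,v^l)$, with the $u$-vector first.

\begin{lemma}\label{lem:chain}
\leavevmode
\begin{enumerate}
\item If $t^{4^k}=1$, there are vectors on which all normalizers equal $1$ and all constraints vanish.
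\item If $t=0$, there are no vectors with $|u^j|=|v^j|=1$ for all $j$ on which all constraints have absolute value at most $1/8$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, take the terms of the sequence to be $(1,t^{2^i},t^{2^{i+1}})$ for $i=0,\dots,2k-1$.

For the second, suppose such vectors exist. We show that every term $w$ satisfies $|w_0|=1$ and $|w_2|\le1/2$. The six extra forms give this for the first term. If it holds for $w$, then the next term satisfies
\[
|w_1'|\le\tfrac18+\tfrac12=\tfrac58,\qquad |w_2'|\le\tfrac18+\tfrac12\cdot\tfrac58<\tfrac12,
\]
and hence $|w_0'|=1$. On the last link we get $|w_0(w_2'-w_0')|\ge1/2$, a contradiction.
\end{proof}

\subsection{The tensors}

We divide the ring into four consecutive arcs and name the sites by their variables, in order. The index $s$ runs over $1,\dots,m$, and $i$ runs over $0,1,2$.
\begin{itemize}
\item The \emph{left arc} has the sites $f_r,\dots,f_1$, then $g_1,\dots,g_q$, then $\bar g_1,\dots,\bar g_q$.
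\item The \emph{middle arc} consists of periods $j=1,\dots,k$. Period $j$ has five consecutive groups of sites:
\[
(x_{jsi},\,x'_{js}),\qquad (y_{js}),\qquad (z_B: B\in\mathcal B_{j-1,j}\sqcup\mathcal B_{jj}),\qquad(\bar y_{js}),\qquad(\bar x_{jsi},\,\bar x'_{js}).
\]
Here $\mathcal B_{01}=\emptyset$.
\item The \emph{right arc} has the sites $\bar f_1,\dots,\bar f_r$.
\item The \emph{closing arc} has the sites $\bar h_1,\dots,\bar h_r$, then $h_1,h_2,h_0,h_3,\dots,h_r$, and then all remaining sites, which are idle.
\end{itemize}
A period has at most $10m+10<4r$ sites, and there are $6r-3$ other named sites. So they all fit if $N\ge4r(k+2)$.

Write $x_{js}=(x_{js0},x_{js1},x_{js2})$, and similarly $\bar x_{js}$. On the middle arc we define
\begin{align*}
F_t&=\sum_{j,l}\ \sum_{B\in\mathcal B_{jl}}\ \sum_{s,s'}B(x_{js},\bar x_{ls'})\;y_{js}\,z_B\,\bar y_{ls'},\\
H&=\sum_{j,l}\ \sum_{\substack{B\in\mathcal B_{jl}\\ \text{normalizer}}}\ \sum_{s,s'}x'_{js}\,\bar x'_{ls'}\;y_{js}\,z_B\,\bar y_{ls'} .
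\end{align*}
Thus $F_t$ records the bilinear forms, and $H$ records the values they should take. Let $\mathcal A$ be the set of pairs $(a,b)\in\{1,\dots,r\}^2$ other than $(1,2)$ and $(2,1)$. For $(a,b)\in\mathcal A$, put $\mu_{ab}=\bar h_bh_a$ if $a\le2$, and $\mu_{ab}=\bar h_bh_0h_a$ if $a\ge3$. Our tensor is
\begin{equation}\label{eq:psi}
\psi_t\;=\;\mu_{11}F_t\;+\;\mu_{22}H\;+\sum_{(a,b)\in\mathcal A}\mu_{ab}\,f_a\bar f_b\sum_{c=1}^qg_c\bar g_c .
\end{equation}
It is affine-linear in $t$. The entries of $\psi_0$ lie in $\{0,1,-1\}$, and $O_r(k)$ of them are nonzero.

\begin{proposition}\label{prop:roots}
If $t^{4^k}=1$, then $\psi_t\in\TR_{N,r,2}$.
\end{proposition}
\begin{proof}
Fix vectors $u^j,v^j$ as in Lemma \ref{lem:chain}(1). We use three-dimensional registers $U_{js},U_j,V_j,V_{js}$. All other registers are one-dimensional. Before the left arc the registers are $L_1,\dots,L_r$. The moves are as follows, and idle sites have no move.
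\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
arc & site & move\\
\midrule
left & $f_a$ & $L_a\to C'$\\
 & $g_c$ & $C'\to K_c$\\
 & $\bar g_c$ & $K_c\to C$\\
\midrule
middle & $x_{jsi}$ & $L_1\to U_{js}$, \ $1\mapsto e_i$\\
 & $x'_{js}$ & $L_2\to U_{js}$, \ $1\mapsto u^j$\\
 & $y_{js}$ & $U_{js}\to U_j$\\
 & $z_B$, $B\in\mathcal B_{jl}$ & $U_j\to V_l$, by the matrix of $B$\\
 & $\bar y_{js}$ & $V_j\to V_{js}$\\
 & $\bar x_{jsi}$ & $V_{js}\to R_1$, \ $w\mapsto w_i$\\
 & $\bar x'_{js}$ & $V_{js}\to R_2$, \ $w\mapsto \sum_iw_iv^j_i$\\
\midrule
right & $\bar f_b$ & $C\to R_b$\\
\midrule
closing & $\bar h_b$ & $R_b\to D_{\min(b,3)}$\\
 & $h_1$ & $D_1\to L_1$, \ $D_3\to L_1$\\
 & $h_2$ & $D_2\to L_2$, \ $D_3\to L_2$\\
 & $h_0$ & $D_1\to D$, \ $D_2\to D$, \ $D_3\to D$\\
 & $h_a$, $a\ge3$ & $D\to L_a$\\
\bottomrule
\end{tabular}
\end{center}
Each register is created at the first site that moves into it, and is discarded at the last site that moves out of it.

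We check the bond dimensions. In the middle arc the only one-dimensional registers are $L_1,L_2,R_1,R_2,C$. The three-dimensional ones in period $j$ are as follows. After the first group of sites they are $U_{j-1}$ and the $m$ registers $U_{js}$. The site $y_{j1}$ creates $U_j$ and discards $U_{j1}$. Within the third group only $U_{j-1},U_j,V_j$ occur, and $U_{j-1}$ is discarded there. The fourth group creates the $V_{js}$ one at a time, and discards $V_j$ when it creates the last one. So there are never more than $m+2$ of them, and the bond dimension is at most $3m+8\le r$. In the other arcs the number of registers is largest just before $f_r$, around $g_q$, and around $\bar f_r$, where it equals $r$.

Let $\Theta$ be the product over the left, middle and right arcs. Its rows are indexed by the $L_a$ and its columns by the $R_b$. The paths through $C$ contribute $f_a\bar f_b\sum_cg_c\bar g_c$ to every entry $\Theta_{ab}$. All other paths lead from $L_1$ or $L_2$ to $R_1$ or $R_2$. They contribute $F_t$ to $\Theta_{11}$. They contribute $H$ to $\Theta_{22}$, because $B(u^j,v^l)$ is $1$ for normalizers and $0$ for constraints.

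The product over the closing arc has entry $\mu_{ab}$ from $R_b$ to $L_a$ if $(a,b)\in\mathcal A$, and entry $0$ otherwise. Therefore $\Theta_{12}$ and $\Theta_{21}$, which do depend on the vectors $u^j$ and $v^j$, drop out of the trace. What remains is \eqref{eq:psi}.
\end{proof}

\section{Equations of tensor ring varieties}\label{sec:ring}

We now show that $\psi_0$ stays away from the ring variety. The first lemma says that $F_0$ and $H$ cannot both be approximated with the same cores of size $r$.

\begin{lemma}\label{lem:middle}
Let $A$ be a product, over the sites $z$ of the middle arc, of arbitrary $r\times r$ matrices $A_z+zA_z'$. Let $\alpha,\alpha'$ be row vectors and let $\beta,\beta'$ be column vectors. Then one of the polynomials $\alpha A\beta-F_0$ and $\alpha'A\beta'-H$ has a coefficient of absolute value greater than $\theta_0:=1/(288m^2)$.
\end{lemma}
\begin{proof}
Suppose not. For each $j$, split the product $A$ after the first group of sites of period $j$. For a variable $x$ in that group, let $[x]$ be the coefficient matrix of the monomial $x$ in the left factor. Since $4m>r$, there is a nontrivial linear relation in $\CC^r$,
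\begin{equation}\label{eq:left}
\sum_{s,i}u^j_{si}\;\alpha[x_{jsi}]=\sum_s\lambda^j_s\;\alpha'[x'_{js}].
\end{equation}
In the same way, splitting $A$ before the last group of period $l$ and using the right factor, we find a nontrivial relation
\begin{equation}\label{eq:right}
\sum_{s,i}v^l_{si}\;[\bar x_{lsi}]\beta=\sum_s\kappa^l_s\;[\bar x'_{ls}]\beta'.
\end{equation}
Here $u^j=(u^j_1,\dots,u^j_m)$ and $v^l=(v^l_1,\dots,v^l_m)$ lie in $(\CC^3)^m$.

We claim that $u^j\ne0$. Otherwise $\lambda^j\neq0$ and the right side of \eqref{eq:left} vanishes. Let $B$ be the normalizer in $\mathcal B_{jj}$. Multiply \eqref{eq:left} by the coefficient of $y_{js}z_B\bar y_{j1}\bar x'_{j1}$ in the right factor of $A$, and then by $\beta'$. Comparison with $H$ gives $|\lambda^j_s|\le m\theta_0|\lambda^j|$ for every $s$, which is absurd. By the same argument $v^l\neq0$. We scale the relations so that $|u^j|=|v^l|=1$ for all $j$ and $l$.

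Now let $B\in\mathcal B_{jl}$ and fix $s,s'$. Consider the part of $A$ between the places where we split for \eqref{eq:left} and \eqref{eq:right}. Take the coefficient matrix of $y_{js}z_B\bar y_{ls'}$ in this part. Multiply it on the left by \eqref{eq:left} and on the right by \eqref{eq:right}. One side of the resulting identity is a combination of $9m^2$ coefficients of $\alpha A\beta$, and the other is a combination of $m^2$ coefficients of $\alpha'A\beta'$. Replacing these by the coefficients of $F_0$ and $H$, we obtain
\begin{equation}\label{eq:approx}
\big|B(u^j_s,v^l_{s'})-\epsilon_B\,\lambda^j_s\kappa^l_{s'}\big|\le\tfrac1{32}\big(1+|\lambda^j||\kappa^l|\big),
\end{equation}
where $\epsilon_B=1$ for the normalizer and $\epsilon_B=0$ for a constraint.

Apply \eqref{eq:approx} to the normalizer, with $s,s'$ chosen to maximize $|\lambda^j_s\kappa^l_{s'}|$. Since $|B(u^j_s,v^l_{s'})|\le1$, we get $|\lambda^j||\kappa^l|\le3$. Then \eqref{eq:approx} gives $|B(u^j_s,v^l_{s'})|\le1/8$ for every constraint and all $s,s'$. From each $u^j$ and each $v^l$ select one component in $\CC^3$ of norm $1$. These vectors contradict Lemma \ref{lem:chain}(2).
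\end{proof}

To apply this lemma we must open the ring, that is, replace the trace by pairs of boundary vectors. This is the purpose of the last term of \eqref{eq:psi}. Let $E_{ab}$ denote the $r\times r$ matrix units and let $\mathcal E_0=\operatorname{span}\{E_{ab}:(a,b)\in\mathcal A\}$. We write $I$ for the $q\times q$ identity matrix and $\|\cdot\|$ for the operator norm.

\begin{lemma}\label{lem:open}
For every $\theta>0$ there is $\eta_1=\eta_1(r,\theta)>0$ with the following property. Let
\[
P:\CC^r\to\Mat_{rq\times r},\qquad Q:\CC^r\to\Mat_{r\times rq},\qquad Z:\mathcal E_0\to\CC^r\otimes\CC^r
\]
be linear maps, and let $M$ be the linear map on $\CC^r\otimes\CC^r$ with $M(\alpha\otimes\beta)=P(\alpha)Q(\beta)$. Suppose that
\[
\|M(Z(c))-c\otimes I\|\le\eta_1\|c\|\qquad\text{for all }c\in\mathcal E_0 .
\]
Then for $i=1,2$ there is $c^{(i)}\in\mathcal E_0$ with $\|c^{(i)}-E_{ii}\|\le\theta$ such that $Z(c^{(i)})$ has rank one.
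\end{lemma}

No bound on $P$, $Q$ or $Z$ is assumed. The idea is that all divergence is confined to error terms of small rank, which cannot compete with the multiplicity $q$.

\begin{proof}
Suppose there is a sequence of counterexamples with $\eta_1\to0$. All objects below are sequences unless they are limits or are called fixed. We suppress the index and pass to subsequences freely. The map $Z$ is eventually injective. Let $\mathcal E$ be its image, which has codimension $2$, and let $\phi:\mathcal E\to\mathcal E_0$ be its inverse. Then
\begin{equation}\label{eq:M}
M(\xi)=\phi(\xi)\otimes I+o(\|\phi(\xi)\|)\qquad(\xi\in\mathcal E).
\end{equation}
We write $\rk{n}$ for a matrix of rank at most $n$ and arbitrary norm. The $q$ largest singular values of $c\otimes I$ all equal $\|c\|$. Hence, for any matrices $c$ and $T$,
\begin{equation}\label{eq:basic}
\operatorname{rank}(c\otimes I+T)<q\quad\Longrightarrow\quad\|c\|\le\|T\|.
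\end{equation}

\emph{Step 1: tensors of rank one.} Let $0\neq\alpha\otimes\beta\in\mathcal E$. The rank of $M(\alpha\otimes\beta)$ is at most $r<2q$. By \eqref{eq:M}, the normalization of $\phi(\alpha\otimes\beta)$ therefore tends to a matrix $ab^{\mathsf T}$ of rank one. The limit of the column spaces of $P(\alpha)$ has dimension at most $r$ and contains $a\otimes\CC^q$. As $r<2q$, two such sequences with the same $\alpha$ give proportional vectors $a$. Likewise, two sequences with the same $\beta$ give proportional vectors $b$.

Choose $\alpha_*\otimes\beta_*\in\mathcal E$, scaled so that $\phi(\alpha_*\otimes\beta_*)\to a_*b_*^{\mathsf T}\ne0$. Fix vectors $e,e'$ with $e^{\mathsf T}a_*=b_*^{\mathsf T}e'=1$, and put
\[
\ell=(e^{\mathsf T}\otimes I)P(\alpha_*)\in\Mat_{q\times r},\qquad \rho=Q(\beta_*)(e'\otimes I)\in\Mat_{r\times q}.
\]
Then $\ell\rho\to I$. We replace $\rho$ by $\rho(\ell\rho)^{-1}$, so that $\ell\rho=I$.

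\emph{Step 2: arbitrary vectors.} We claim that for every sequence $\alpha\neq0$ there is a sequence of vectors $x\ne0$ with
\begin{equation}\label{eq:symbol}
P(\alpha)\rho=x\otimes I+o(\|x\|)+\rk2 .
\end{equation}
Choose $\beta\neq0$ with $\alpha\otimes\beta\in\mathcal E$ and $\alpha_*\otimes\beta\in\mathcal E$. These are four linear conditions on $\beta$. By Step 1 we may scale $\beta$ so that $\phi(\alpha_*\otimes\beta)\to a_*b^{\mathsf T}$ with $b\ne0$. By Step 1 again, the normalization of $\phi(\alpha\otimes\beta)$ tends to $ab^{\mathsf T}$ for some $a\neq0$. Fix $e''$ with $b^{\mathsf T}e''=1$ and put $\rho'=Q(\beta)(e''\otimes I)$. Then $\ell\rho'\to I$, and we normalize $\rho'$ as before to get $\ell\rho'=I$. By \eqref{eq:M},
\[
P(\alpha)\rho'=x\otimes I+o(\|x\|),\qquad x=\|\phi(\alpha\otimes\beta)\|\,a.
\]
The columns of $\rho-\rho'$ lie in $\ker\ell$, which has dimension $r-q=2$. This proves \eqref{eq:symbol}. For $\alpha=0$ it holds with $x=0$.

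\emph{Step 3: coordinates.} Say that $\alpha$ has the fixed vector $a\in\CC^r$ as its \emph{symbol} if
\[
P(\alpha)\rho=a\otimes I+o(1)+\rk2.
\]
Symbols respect linear combinations with fixed coefficients. Indeed, let $\alpha,\alpha'$ have symbols $a,a'$, and apply \eqref{eq:symbol} to $\alpha+\alpha'$. Then
\[
(x-a-a')\otimes I+o(1+\|x\|)=\rk6 .
\]
By \eqref{eq:basic} we get $x\to a+a'$, so $\alpha+\alpha'$ has symbol $a+a'$.

Let $\sigma(\alpha)$ be the third largest singular value of $P(\alpha)\rho$. In \eqref{eq:symbol} we have $\sigma(\alpha)=(1+o(1))\|x\|$, by Weyl's inequalities. So every sequence with $\sigma(\alpha)$ bounded has a symbol, and the norm of a symbol is $\lim\sigma(\alpha)$. It also follows that $\sigma$ is eventually positive on $\CC^r\setminus\{0\}$. Since $\sigma$ is continuous and absolutely homogeneous, the set $\{\sigma\le1\}$ is compact.

As in the construction of an Auerbach basis, choose $\alpha_1,\dots,\alpha_r$ in this set with $|\det(\alpha_1,\dots,\alpha_r)|$ maximal. Cramer's rule gives $\sigma(\sum_a c_a\alpha_a)\ge\max_a|c_a|$. Hence the symbols of $\alpha_1,\dots,\alpha_r$ are linearly independent. After a fixed change of basis, $\alpha_a$ has the standard basis vector $e_a$ as its symbol. The same argument, with the two sides exchanged, gives a basis $\beta_1,\dots,\beta_r$ with
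\[
\ell Q(\beta_b)=e_b^{\mathsf T}\otimes I+o(1)+\rk2.
\]
The matrix $\rho\ell$ differs from the $r\times r$ identity by a matrix of rank $2$. Therefore
\begin{equation}\label{eq:units}
M(\alpha_a\otimes\beta_b)=P(\alpha_a)\rho\,\ell Q(\beta_b)+\rk2=E_{ab}\otimes I+o(1)+\rk6 .
\end{equation}

\emph{Step 4: the limit of $\mathcal E$.} Identify $\CC^r\otimes\CC^r$ with $\Mat_{r\times r}$ by $\alpha_a\otimes\beta_b\mapsto E_{ab}$. This preserves ranks. We may assume that $\mathcal E$ tends to a subspace $\mathcal E_\infty$ of codimension $2$. On $\mathcal E_\infty$, two of the matrix entries are linear functions of the others, and the same is then true on $\mathcal E$. So $\mathcal E$ has a basis of matrices $\xi$ with at most three nonzero entries, whose limits $\xi_\infty$ form a basis of $\mathcal E_\infty$. For each of them, \eqref{eq:M} and \eqref{eq:units} give
\[
(\phi(\xi)-\xi_\infty)\otimes I+o(1+\|\phi(\xi)\|)=\rk{18}.
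\]
Since $q>18$, \eqref{eq:basic} shows that $\phi(\xi)\to\xi_\infty$. Thus $\mathcal E_\infty=\mathcal E_0$, and $\phi(\xi)-\xi\to0$ for every bounded sequence $\xi\in\mathcal E$.

Because $\mathcal E\to\mathcal E_0$, the space $\mathcal E$ contains matrices $\xi_i=E_{ii}+o(1)E_{12}+o(1)E_{21}$ for $i=1,2$. They are supported on the upper left $2\times2$ block. The determinant of this block of $\tau_1\xi_1+\tau_2\xi_2$ is a quadratic form that tends to $\tau_1\tau_2$. It has zeros $(1,o(1))$ and $(o(1),1)$. These give matrices of rank one in $\mathcal E$ that tend to $E_{11}$ and $E_{22}$. Their images under $\phi$ eventually serve as $c^{(1)}$ and $c^{(2)}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:far}
There is $\eta=\eta(r)>0$ such that every tensor in $\TR_{N,r,d}$ differs from $\psi_0$ by at least $\eta$ in some entry.
\end{proposition}
\begin{proof}
By (F1) we may assume $d=2$, and by continuity it is enough to treat a trace $\chi$ of a product of $r\times r$ matrices. Suppose that all coefficients of $\chi-\psi_0$ are smaller than $\eta$ in absolute value. Let $\Theta$ be the product of the matrices of $\chi$ over the left, middle and right arcs. Let $Z(E_{ab})$ be the coefficient matrix of $\mu_{ab}$ in the product over the closing arc, and extend $Z$ linearly to $\mathcal E_0$. For $c\in\mathcal E_0$, equation \eqref{eq:psi} gives
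\begin{equation}\label{eq:slices}
\tr(\Theta Z(c))\approx c_{11}F_0+c_{22}H+\sum_{a,b}c_{ab}f_a\bar f_b\sum_{\gamma=1}^q g_\gamma\bar g_\gamma,
\end{equation}
with an error of at most $r^2\eta\|c\|$ in each coefficient.

For a row $\alpha$ and a column $\beta$, identify $\alpha\otimes\beta$ with the matrix $\beta\alpha$, so that $\tr(\Theta\beta\alpha)=\alpha\Theta\beta$. Split $\Theta=\Theta'\Theta''$ between the sites $g_q$ and $\bar g_1$. Let the rows of $P(\alpha)$ be the coefficients of the monomials $f_ag_\gamma$ in $\alpha\Theta'$. Let the columns of $Q(\beta)$ be the coefficients of the monomials $\bar f_b\bar g_\gamma$ in $\Theta''\beta$. The entries of $M(Z(c))$ are then coefficients of $\tr(\Theta Z(c))$, and \eqref{eq:slices} gives
\[
\|M(Z(c))-c\otimes I\|\le r^4\eta\|c\|.
\]

For small $\eta$, Lemma \ref{lem:open} applies with $\theta=\theta_0/2$. Substitute the resulting $c^{(1)}$ and $c^{(2)}$ in \eqref{eq:slices}, and set the variables of the left and right arcs to zero. Since the $Z(c^{(i)})$ have rank one, the left sides take the form $\alpha A\beta$ and $\alpha'A\beta'$, where $A$ is the product over the middle arc. Their coefficients are within $\theta_0/2+2r^2\eta$ of those of $F_0$ and $H$, respectively. For small $\eta$, depending only on $r$, this contradicts Lemma \ref{lem:middle}.
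\end{proof}

For the upper bound we use Koll\'ar's effective Nullstellensatz \cite[Theorem 1.2]{Kol99} in the following form. If $Y_1,Y_2\subseteq\CC^n$ are disjoint irreducible closed subvarieties, then there are polynomials $p_i$ vanishing on $Y_i$ with $p_1+p_2=1$ and $\deg p_i\le(n+1)\deg Y_1\deg Y_2$.

\begin{proposition}\label{prop:upper}
For all fixed $r,d\ge1$ we have $\delta(\TR_{N,r,d})\le2^{O(N)}$.
\end{proposition}
\begin{proof}
Let $\mathcal P$ be the space of cores of a tensor train with $N$ sites and bond dimension $r^2$. It has dimension $O(N)$. Let $\pi$ be the contraction map on $\mathcal P$. The image of $\pi$ is cut out by the minors of size $r^2+1$ of $N-1$ flattenings \cite[Section 2]{HPSS26}. The group $\Gamma=\GL(r^2)^{N-1}$ acts on $\mathcal P$ by changing the bases of the bond spaces. By the first fundamental theorem of invariant theory, applied one bond at a time, the coordinates of $\pi$ generate the ring of invariants.

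A ring becomes a train when the closing index is carried along all other bonds. Hence there is a linear subspace $\Lambda\subseteq\mathcal P$ such that $\pi(\Lambda)$ is dense in $\TR_{N,r,d}$.

Let $\psi\notin\TR_{N,r,d}$. If $\psi$ is not in the image of $\pi$, a minor separates it from the variety. Otherwise write $\psi=\pi(w)$, and let $Y_1$ and $Y_2$ be the closures of $\Gamma\Lambda$ and $\Gamma w$. They are irreducible. They are disjoint, because their images under $\pi$ are. Using the entries of a group element and of its inverse as extra coordinates, each $Y_i$ is the closure of a linear projection of a set defined by $O(N)$ equations of degree at most $3$. By B\'ezout's inequality, $\deg Y_i\le2^{O(N)}$.

Take $p_1,p_2$ from Koll\'ar's theorem. The Reynolds operator of $\Gamma$ preserves the ideals of $Y_1$ and $Y_2$ and does not raise degrees, so we may assume that $p_1$ and $p_2$ are invariant. Then $p_1=p\circ\pi$ with $\deg p\le\deg p_1\le2^{O(N)}$. The polynomial $p$ vanishes on $\TR_{N,r,d}$, and $p(\psi)=1$.
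\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Take $\psi=\psi_0$. Property (1) was noted after \eqref{eq:psi}, and (3) is Proposition \ref{prop:far}. Let $p$ vanish on $\TR_{N,r,d}$ and have degree less than $4^k$. By Proposition \ref{prop:roots}, the polynomial $t\mapsto p(\psi_t)$ has $4^k$ distinct roots, so it is zero. This proves (2). Taking $k$ as large as possible, we obtain
\begin{equation}\label{eq:lower}
\delta(\TR_{N,r,d})\ge4^{\lfloor N/(4r)\rfloor-2}\qquad(N\ge12r).
\end{equation}
The upper bound is Proposition \ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
A test on $D$ copies is an operator $0\preceq T\preceq\mathrm{Id}$. As in \cite{LL24}, one-sided error means that $T\chi^{\otimes D}=\chi^{\otimes D}$ for every tensor ring $\chi$. The entries of $(\mathrm{Id}-T)\chi^{\otimes D}$ are thus forms of degree $D$ that vanish on $\TR_{N,r,d}$. If $D<4^k$, the test accepts the normalization of $\psi_0$ with certainty. On the other hand, $\psi_0$ has Euclidean norm $O_r(\sqrt k)$ and distance at least $\eta$ from the cone $\TR_{N,r,d}$. So its normalization has trace distance $\Omega_r(1/\sqrt k)$ from every state in that cone. Choose $k$ to be a small constant multiple of $\min\{N,\varepsilon^{-2}\}$.
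\end{proof}

\section{Tensor rings are linear sections of PEPS varieties}\label{sec:peps}

In this section $r\ge2$ and $d\ge2$ are arbitrary. We put
\[
\tau=2\lceil\log_2r\rceil,\qquad w=2\tau+2,\qquad R=r^w\ge64 .
\]
A bundle of $w$ parallel edges of the grid will play the role of one bond of dimension $R$.

We number bond and physical indices from $0$. A \emph{wire} is a path in the grid along which the cores force the bond index to be constant. Edge-disjoint wires may cross, since the core at a common vertex can be taken to be a tensor product. Unused bond and physical indices are fixed to $0$. The next lemma is a form of the known fact that PEPS can simulate circuits \cite{VWPC06}.

\begin{lemma}\label{lem:room}
For every $n$ there is a rectangular piece of the grid, of bond dimension $r$ and with $n$ outgoing wires, on which every tensor $T\in(\CC^r)^{\otimes n}$ is the contraction of suitable cores.
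\end{lemma}
\begin{proof}
Take $n$ horizontal wires carrying indices $i=(i_1,\dots,i_n)$, each capped on the left by the all-ones vector. For each of the $r^n$ multi-indices $j$, take one vertical path that crosses all the wires and carries a bit. The bit starts as $1$. At the $a$th crossing it is kept if $i_a=j_a$, and is set to $0$ otherwise. The last vertex of the path has weight $T_j$ if the bit is $1$, and weight $1$ otherwise. The product of all weights is $T_i$.
\end{proof}

\begin{proposition}\label{prop:section}
For large $L$ there are $N=\Omega_r(L^2)$ and a linear map $\iota$ on $(\CC^2)^{\otimes N}$ with $\iota^{-1}(\PEPS_{L,r,d})=\TR_{N,R,2}$.
\end{proposition}
\begin{proof}
\emph{The layout.} Let $\ell>w$ be a large constant, depending only on $r$. Place an $a\times a$ array of squares with $\ell\times\ell$ vertices in the grid. We call them \emph{rooms}. Leave $w$ rows or columns between neighboring rooms, and at least $w$ around the array. Take $a$ even and as large as possible, and put $N=a^2$. The array has a Hamiltonian cycle. Join consecutive rooms on this cycle by straight \emph{corridors} of width $w$, placed at the middle of their sides. Let $S$ be the set of vertices in the rooms and corridors. In every row and column of the grid, each maximal run of vertices inside $S$, or outside $S$, has length at least $w\ge2\tau$.

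Extend each edge leaving $S$ to a straight wire with $\tau$ vertices on either side of that edge. We call these wires \emph{plugs}. Two parallel plugs have no common vertex. Color the grid like a chessboard. Horizontal plugs use the physical indices of their black vertices, and vertical plugs use those of their white vertices. Each half of a plug then owns $\lceil\log_2r\rceil$ physical indices, and it writes its bond index on them in binary.

The \emph{interior} of a room is what remains after removing its outer $\tau$ layers. It meets no plug. Choose one \emph{output vertex} in each interior. Let $\Omega$ be the tensor on all other vertices that is produced by the plugs, with unused physical indices equal to $0$. Define $\iota(\psi)=\psi\otimes\Omega$, where $\psi$ is placed on the output vertices in their cyclic order.

\emph{Rings give PEPS.} Let $\psi$ be a tensor ring of bond dimension $R$. Run $w$ parallel wires along each corridor, from the interior of one room to the interior of the next. They share no edge with a plug. A core of $\psi$ lies in $\CC^2\otimes\CC^R\otimes\CC^R\subseteq(\CC^r)^{\otimes(2w+1)}$. We realize it in the interior of its room by Lemma \ref{lem:room}. If $\ell$ is large enough, the $2w+1$ outgoing wires can be continued, edge-disjointly, to the two corridors and to the output vertex. That vertex copies the index $0$ or $1$ to its physical index. The network contracts to $\iota(\psi)$. Taking closures gives $\iota(\TR_{N,R,2})\subseteq\PEPS_{L,r,d}$.

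\emph{PEPS give rings.} Suppose that $\psi\neq0$ and $\iota(\psi)\in\PEPS_{L,r,d}$. Each plug contributes a factor $r$ to the rank of the flattening of $\iota(\psi)$ between $S$ and its complement. So Lemma \ref{lem:cut} applies. It gives a nonzero tensor $\psi\otimes\omega$ in the variety of the subgraph induced on $S$, where $\omega$ is a tensor on the non-output vertices of $S$.

Partition $S$ into $N$ parts, each consisting of a room and the corridor that follows it. Consecutive parts are joined by exactly $w$ edges, and other pairs of parts by none. By (F2), $\psi\otimes\omega$ lies in a ring variety of bond dimension $R$. Extracting a nonzero entry of $\omega$ is a product of linear maps on the parts. By (F1), $\psi\in\TR_{N,R,2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peps}]
The lower bound follows from Proposition \ref{prop:section}, (F3), and \eqref{eq:lower} applied with bond dimension $R\ge41$. The construction does not depend on the boundary conditions. For the upper bound, $\PEPS_{L,r,d}$ is the closure of the image of a polynomial map of degree $L^2$ in $O(L^2)$ variables. By B\'ezout's inequality its degree is at most $L^{O(L^2)}$. Finally, an irreducible affine variety is the zero set of polynomials whose degrees do not exceed its own degree \cite[Proposition 3]{Hei83}.
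\end{proof}

\section{Graphs with short cycles}\label{sec:short}

For a cone $X$, let $\gamma(X)$ be the largest degree of a minimal generator of its ideal, with $\gamma(X)=0$ for the zero ideal. The following lemma is the gluing argument of Draisma and Kuttler \cite{DK09}, stated for a bridge in an arbitrary graph. We include a proof in order to keep track of degrees.

\begin{lemma}\label{lem:glue}
Let $e$ be a bridge of a connected graph $G$, and let $X=\TN_{G,\mathbf r,\mathbf d}$. Let $X_1$ and $X_2$ be the varieties of the two components of $G-e$, with the physical dimensions at the ends of $e$ multiplied by $r_e$. Then
\[
\gamma(X)\le\max\{r_e+1,\ \gamma(X_1),\ \gamma(X_2)\}.
\]
\end{lemma}
\begin{proof}
Let $E$ be the bond space of $e$ and let $\Gamma=\GL(E)$. We view $X_1\subseteq W_1\otimes E^*$ and $X_2\subseteq E\otimes W_2$ as $\Gamma$-stable sets of matrices $a$ and $b$. Then $X$ is the closure of the set of products $ab$. Let $\mathcal O=\CC[a,b]$. By the fundamental theorems of invariant theory, the substitution $\psi=ab$ identifies $\mathcal O^\Gamma$ with $\CC[\psi]$ modulo the minors of size $r_e+1$. Since $\Gamma$ is reductive, the ideal of $X$ in this ring is
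\[
(\mathcal I(X_1)\mathcal O)^\Gamma+(\mathcal I(X_2)\mathcal O)^\Gamma .
\]

Let $J$ be the degree $n$ part of $\mathcal I(X_1)$. By symmetry, it is enough to show that $(J\mathcal O)^\Gamma$ is generated by elements of degree $n$ in $\psi$. This ideal is the image of $(J\otimes\mathcal O)^\Gamma$ under multiplication, and $J$ is a direct sum of summands of $E^{\otimes n}$. Now $(E^{\otimes n}\otimes\mathcal O)^\Gamma$ consists of the invariants of $a$, $b$ and $n$ further covectors that are multilinear in these covectors. By the first fundamental theorem it is generated over $\mathcal O^\Gamma$ by the products that pair each of the $n$ covectors with a column of $b$. Hence $(J\mathcal O)^\Gamma$ is generated in bidegree $(n,n)$, that is, in degree $n$ in $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Clearly (2) implies (3). Suppose that $G$ contains a cycle of length $N$. Put bond dimension $41$ and physical dimension $2$ on the cycle, and let all other dimensions be $1$. The resulting variety is $\TR_{N,41,2}$. So (3) implies (1) by Theorem \ref{thm:ring}.

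Assume (1), and let $\Delta$ bound the valences. In a block of $G$ with at least three vertices, any two vertices lie on a common cycle. The blocks therefore have bounded diameter, and hence bounded size.

Replace each vertex $v$ of $G$ by a star. Its center carries the physical space of $v$. It has one leaf $v_K$, of physical dimension $1$, for each block $K$ that contains $v$. The vertex $v_K$ inherits the edges of $K$ at $v$. The bond dimension between $v_K$ and the center is the product of the bond dimensions of these edges, so it is at most $r^\Delta$. This replacement does not change the variety: one inclusion is (F2), and for the other we put an identity map at each $v_K$.

All edges of the stars are bridges. Apply Lemma \ref{lem:glue} to each of them in turn. The pieces that remain are single vertices, whose ideals are zero, and blocks with physical dimensions at most $r^\Delta$. For fixed $r$ only finitely many varieties of the latter kind occur. This proves (2).
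\end{proof}

\begin{remark}
The implication from (3) to (1) uses edges of bond dimension $1$. They are not needed if the cycle is induced, all bond dimensions equal some $r\ge41$, and all physical dimensions are at least $2r^\Delta$. In that case, let every edge outside the cycle write its index into the physical spaces at both of its ends. Lemma \ref{lem:cut} then shows, as in Proposition \ref{prop:section}, that the bound \eqref{eq:lower} holds for the whole graph.
\end{remark}

We have not tried to optimize the constant $41$. It remains open whether tensor rings of bond dimension $2\le r\le40$ are defined in bounded degree, and whether the factor $\log L$ in Theorem \ref{thm:peps} can be removed.

\end{document}
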